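# Extensive Bell correlation depth on a noisy planar processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell correlation depth counts how many particles must share nonlocal correlations to explain a set of data. Experiments on individually addressed qubits have reached depth 24 with Greenberger-Horne-Zeilinger (GHZ) states. At an error rate $p$ per qubit, the inequalities they use stop at a depth of order $1/p$, however large the processor. Here we show theoretically that the two-dimensional cluster state removes this ceiling. As an example, a sum of two-party Bell expressions certifies a depth of order $1/p^2$. At the depolarizing rate for which the Svetlichny inequality reaches 24 qubits, it certifies depth 123 on a $41\times41$ lattice. Our main result is a threshold theorem. Below a constant fault rate, single-qubit Pauli measurements on $N$ qubits certify depth $[1-O(p\log(1/p))]N$, from a number of runs independent of $N$. This holds even against groups of qubits that signal internally, and the deficit from $N$ is optimal up to the logarithm and a constant factor. The proven threshold is unoptimized and lies far below present error rates.

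---

A Bell violation shows that measurement outcomes have no local explanation [1,2]. In a many-body system, it does not say how many particles are responsible. That question is answered by the Bell correlation depth, the size of the largest nonlocal group that any explanation must contain [3–5]. Because depth is inferred from outcomes alone, it is a natural benchmark for a quantum processor.

Wang *et al.* certified depth 24 on a superconducting processor, using GHZ states and the Svetlichny inequality [6]. Cai *et al.* later introduced many-setting Mermin inequalities and certified depth 14 from the uncorrected correlators of an 80-qubit GHZ state [7]. Graph states are also genuinely multipartite nonlocal [8], and Makuta, Baccari and Augusiak recently gave inequalities that detect this against no-signalling groups [9]. Yet at a fixed error rate, every test on a GHZ state, and every test of full $N$-partite nonlocality, needs exponentially many runs in $N$ (Methods). Some forms of entanglement do survive constant noise, including genuine entanglement in dense networks [10] and long-range entanglement between two chosen sites [11,12]. To our knowledge, no published Bell test certifies a depth proportional to $N$ on qubits with constant circuit noise.

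Here, we construct such a test. It uses a square lattice, four layers of nearest-neighbor gates and no error correction. We first give a simple inequality that improves quadratically on the GHZ tests, in the model of Ref. [6]. We then prove the threshold theorem, which holds against a larger class of models.

## General recipe and setting

Each qubit is a party with a setting and a binary outcome. A behavior is $k$-producible if

$$P(\mathbf a|\mathbf x)=\sum_\lambda \Pr(\lambda)\prod_{G\in\pi_\lambda}P_\lambda(\mathbf a_G|\mathbf x_G),\tag{1}$$

where each partition $\pi_\lambda$ has groups of at most $k$ parties. The depth is the least such $k$. Reference [6] requires each $P_\lambda(\mathbf a_G|\mathbf x_G)$ to be no-signalling. Svetlichny's original model [3] drops this requirement. A lower bound on depth that allows signalling groups therefore also holds for no-signalling ones.

The cluster state [13] is prepared from $|+\rangle^{\otimes N}$ by a controlled-Z gate on every edge of the lattice. Its stabilizers are generated by $K_j=X_j\prod_{i\sim j}Z_i$. We use two noise models.

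- **Depolarizing noise.** Before measurement, each qubit is independently replaced by the maximally mixed state with probability $p$.
- **Local stochastic noise** [14]. Each preparation, gate, idle step and measurement is a location. For every choice of settings, any $s$ given locations are all faulty with probability at most $p^s$. Faulty locations perform arbitrary operations on their qubits and on a shared environment.

The first model is a special case of the second.

A GHZ test asks one question about the whole system, so one error spoils it. We instead ask many small questions about a single state. Each reveals whether a chosen set of qubits is divided between groups, and the geometry of the lattice combines the answers.

## An example on the square lattice

Fix a central qubit $u$ and join it to another qubit $v$ by a shortest path. Let $K_{\rm even}$ and $K_{\rm odd}$ be the products of the $K_j$ over the even and odd sites of the path, with $u$ at position zero. The interior of the path is measured in $X$, and all qubits off the path in $Z$. Then $K_{\rm even}=X_uB_0C_0$ and $K_{\rm odd}=Z_uB_1C_1$. Here $B_0,B_1$ are $X_v,Z_v$ in some order, and $C_0,C_1$ are products of the other measured observables.

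With $A_{0,1}=(X_u\pm Z_u)/\sqrt2$, we form the Clauser-Horne-Shimony-Holt (CHSH) expression [15]

$$S_v=\langle(A_0+A_1)B_0C_0\rangle+\langle(A_0-A_1)B_1C_1\rangle .$$

For any set $V$ of partners of $u$, every $k$-producible behavior with no-signalling groups obeys

$$\sum_{v\in V}\left(\tfrac12S_v-1\right)\le k-1 .\tag{2}$$

Conditional CHSH tests [8,16], sums of pair inequalities [17,18] and noisy path measurements on cluster states [19] have all been studied before. What we add is the resulting depth. The violation survives to a distance of order $1/p$, so in two dimensions the sum collects of order $1/p^2$ partners.

The table compares the tests under depolarizing noise (Methods). The rate $p_*=1-2^{-1/50}\approx1.4\%$ is chosen so that the Svetlichny inequality detects genuine $N$-partite correlations exactly up to $N=24$.

| Test | Certified depth for small $p$ | Certified depth at $p_*$ |
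|---|---|---|
| GHZ, Svetlichny [6] | at most $0.35/p$ | at most 25, for any $N$ |
| GHZ, many-setting Mermin [7] | at most $0.46/p$ | at most 33, for any $N$ |
| Cluster state, Eq. (2) | at least $0.037/p^2$ | at least 33 on $11\times11$; at least 123 on $41\times41$ |

These values assume the same noise per qubit for both states. They are not predictions for a device, since the cluster state needs about twice as many two-qubit gates.

## Detecting extensive Bell correlation depth

The example has two limitations. Its depth is still bounded at fixed $p$. It also fails against signalling groups, because a spectator in the same group as $u$ could adapt its outcome to the setting of $u$. We remove the second limitation first.

A *ring* is an induced cycle of the lattice, with sites $j=1,\dots,n$. Site $j$ measures $X$ if $x_j=0$ and $Y$ if $x_j=1$. The string $x$ is uniform among those with an odd number of zeros. All neighbors off the ring measure $Z$. Write outcomes as bits, and let $b_j$ be the sum modulo 2 of the outcomes of $j$ and its off-ring neighbors.

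The cyclic recursion $t_{j+1}=x_jt_j+t_{j-1}\pmod 2$ has exactly one nonzero solution. The ring *passes* if

$$\sum_jt_jb_j=\sum_jt_{j-1}t_jt_{j+1}\pmod2 .\tag{3}$$

A bipartition $\mathcal A|\mathcal B$ of all the qubits *splits* the ring if each side holds at least ten of its sites.

**Lemma (ring inequality).** *The ideal cluster state always passes. Every model with two signalling groups that split the ring fails with probability at least $2^{-16}$, whatever the length of the ring and the arrangement of the groups.*

Measurements of $X$ and $Y$ on rings appear in Refs. [20,21]. Reference [22] relates a cyclic teleportation problem to the magic square [23], whose parity argument we adapt. Bipartite all-versus-nothing proofs with single-qubit measurements are known for particular assignments of qubits [24]. The new feature here is that one test works for every splitting assignment, including those in which the two groups interleave.

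Counting failed rings is not enough. Cutting the lattice in half need split only of order $\sqrt N$ short rings, whereas noise makes of order $pN$ of them fail. However, the failures caused by a cut line up along it, and those caused by noise rarely do.

Following Peierls [25], we therefore look for dense chains of failed short rings, and count the area $U$ near such chains. To catch qubits that leave the main group one at a time, we also count the failures $F$ among longer rings on $J$ length scales. Our Bell functional $\mathcal I_J$ is a positive combination of $\langle U\rangle$ and $\langle F\rangle$, given in Eq. (7).

**Theorem.** *Let $J\ge1$, let $L$ be a multiple of $20\cdot2^J$, and let $N=L^2$. Every $k$-producible behavior, with signalling groups allowed, obeys*

$$\mathcal I_J\ \ge\ \min\{N-k,\ N/3\}-2^{-J-1}N .\tag{4}$$

*There are absolute constants $p_c,C>0$ such that the $L\times L$ cluster state with local stochastic noise of rate $p\le p_c$ gives*

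$$\mathcal I_J\le CJpN .\tag{5}$$

*For $J=\lceil\log_2(1/p)\rceil$, its depth is therefore at least $[1-O(p\log(1/p))]N$. This is certified with error probability $\eta$ by $O(p^{-2}\log(1/\eta))$ runs.*

For other large $L$, one uses the largest admissible square and loses $O(L/p)$ qubits.

The theorem is nearly optimal. Under depolarizing noise, no state and no local measurements can certify a depth above $(1-p/2)N$ without $\Omega(e^{pN/8})$ runs (Methods).

The constants are poor. Our estimates give $p_c=10^{-33}$, below which the depth exceeds $0.98N$. The theorem establishes that a threshold exists, but it does not place current hardware below it.

## Conclusion and outlook

We have shown that a fixed error rate does not limit the Bell correlation depth that a planar processor can certify. At percent-level depolarizing noise, the cluster state already exceeds the GHZ tests for no-signalling groups. Below a constant threshold, it certifies a fraction of all qubits that tends to one as $p\to0$, even for signalling groups. As in Refs. [6,7], an implementation on one chip would leave the locality loophole open.

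The main open problem is to raise the threshold to a practical value. It would also be interesting to remove the logarithm, and to treat the network definitions of depth discussed in Ref. [26], which our proof does not cover.

## Methods

### Pair inequality and its quantum value

Fix $\lambda$ in Eq. (1). If $u$ and $v$ lie in different groups, condition on the outcomes of all other qubits. By no-signalling, the distribution of these outcomes does not depend on the settings of $u$ and $v$. After conditioning, $u$ and $v$ are independent and $C_0,C_1$ are fixed signs, so $S_v\le2$. Otherwise $S_v\le4$, and this happens for at most $k-1$ partners. Equation (2) follows.

For the cluster state, $S_v=\sqrt2\,\langle K_{\rm even}+K_{\rm odd}\rangle$. Put $\gamma=-\ln(1-p)$. Depolarizing noise reduces a stabilizer of weight $w$ to $e^{-\gamma w}$. If $w_v$ is the sum of the two weights, convexity gives

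$$\tfrac12S_v-1\ge\sqrt2\,e^{-\gamma w_v/2}-1\ge\tfrac\gamma2\left(\tfrac{\ln2}{\gamma}-w_v\right).\tag{6}$$

Each of the two products starts with one generator, of weight five. A further generator shares two neighbors with its predecessor if the path turns between them, and then adds one to the weight. If the path runs straight, it shares one neighbor and adds three. Lattice boundaries only lower the weights.

Let the displacement of $v$ have absolute components $d_1\ge d_2\ge0$. We choose a path with $2d_2$ turns if $d_1>d_2$, and with $2d_1-1$ turns otherwise. Hence we may take

$$w_v=7+3d_1-d_2\quad(d_1>d_2),\qquad w_v=9+2d_1\quad(d_1=d_2).$$

Let $V$ consist of the sites with $w_v<\ln2/\gamma$. The region $3d_1-d_2\le w$ has area $2w^2/3$ in the full plane. Summing Eq. (6) on a sufficiently large lattice thus gives $[1+o(1)](\ln2)^3/(9p^2)$ as $p\to0$.

At $p_*$ we have $\ln2/\gamma=50$. We add the contributions of the axes, the diagonals and the eight open octants.

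- On the $41\times41$ lattice, $\sum_v(50-w_v)=4(287)+4(400)+8(1841)=17476$. The last bound in Eq. (6) gives $k-1>121$.
- On the $11\times11$ lattice, the 120 partners give $4(170)+4(175)+8(330)=4020$. The first bound and convexity give $k-1\ge120\,(2^{0.335}-1)>31$.

### Limits under depolarizing noise

The criterion of Ref. [6] certifies depth $k+1$ with a GHZ state when $2^{(N-1)/2}e^{-\gamma N}>2^{(N-\lceil N/k\rceil)/2}$. Since $\lceil N/k\rceil-1<N/k$, this requires $k<\ln2/(2\gamma)$. For $k=N-1$ at $p_*$, it holds exactly when $N\le24$.

The expression of Ref. [7] averages signed equatorial correlators whose angles sum to a multiple of $\pi$. Its GHZ value is $e^{-\gamma N}$. Take $g=\lceil N/k\rceil\ge2$ groups. Let group $i$, whose angles sum to $\theta_i$, output the product $\operatorname{sgn}\cos(\theta_i-\lambda_i)$, with the $\lambda_i$ uniform subject to $\sum_i\lambda_i=0$ modulo $2\pi$. The Fourier series of $\operatorname{sgn}\cos$ gives the value

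$$2\sum_{h=1,3,\dots}\left[\frac{2(-1)^{(h-1)/2}}{\pi h}\right]^g\ge2\left(\tfrac2\pi\right)^g(1-3^{-g})\ge\left(\tfrac2\pi\right)^{g-1}.$$

A violation therefore requires $k<\ln(\pi/2)/\gamma$.

For general tests, note that each replaced qubit forms a group of its own. By the Chernoff bound, at least $pN/2$ qubits are replaced except with probability $e^{-pN/8}$. The data from $\nu$ runs are thus within total variation distance $\nu e^{-pN/8}$ of data with depth at most $(1-p/2)N$.

One replacement makes a GHZ state fully separable. Its data are therefore within distance $\nu(1-p)^N$ of local data.

### Proof of the ring inequality

Put $v_j=(t_{j-1},t_j)$. The recursion reads $v_{j+1}=M(x_j)v_j$, where $M(x)(t',t)=(t,t'+xt)$. These maps permute the three nonzero vectors of $\mathbb F_2^2$. The map $M(0)$ is a transposition and $M(1)$ is a 3-cycle. If $x$ has an odd number of zeros, the product around the ring is a transposition. Its unique nonzero fixed vector gives the solution $t$.

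*Quantum value.* Consider the stabilizer $\prod_jK_j^{t_j}$. By the recursion, it acts on site $j$ trivially if $t_j=0$, and as the measured Pauli operator if $t_j=1$. Off the ring, it acts as the $Z$ operators counted in $\sum_jt_jb_j$.

The all-ones solution does not occur, because it needs $x=0$ and $n$ is even. An isolated one in $t$ contributes $+X$. A run of $\ell\ge2$ ones contributes

$$(XZ)\otimes(ZXZ)^{\otimes(\ell-2)}\otimes(ZX)=(-1)^{\ell-2}\,Y\otimes X^{\otimes(\ell-2)}\otimes Y .$$

The overall sign counts triples of consecutive ones, which proves Eq. (3).

*A parity obstruction.* It suffices to treat deterministic responses, with all settings off the ring fixed. Then $b_j=\alpha_j+\beta_j$, where $\alpha_j$ depends only on the settings in $\mathcal A$ and $\beta_j$ only on those in $\mathcal B$.

Take four disjoint arcs $W_1,\dots,W_4$ and fix the settings outside them. Suppose that each $W_i$ has three setting strings, labelled by $r_i\in\{0,1,2\}$, with two properties.

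1. They differ only on sites of $\mathcal A$ for $i=1,2$, and only on sites of $\mathcal B$ for $i=3,4$.
2. Their products of $M$ along $W_i$ are three distinct permutations of equal parity.

If the total parity is odd, we call the resulting 81 settings a *grid*. We claim that some setting in every grid fails.

Let $j\notin W_i$ and vary $r_i$ alone. The round trip starting at $j$ runs through all three transpositions, so $v_j$ takes each nonzero value once. Consequently, modulo 2,

$$\sum_{r_i}t_j=0,\qquad\sum_{r_i}t_{j-1}t_jt_{j+1}=1+x_j=\sum_{r_i}(1+x_j).$$

Every site lies outside at least one of $W_1,W_2$. Since $\beta_j$ does not depend on $r_1$ or $r_2$, the sum of $t_j\beta_j$ over the grid vanishes. The same holds for $t_j\alpha_j$, using $W_3,W_4$. The left sides of Eq. (3) thus sum to zero.

The right sides sum to the total number of zeros in the 81 strings, which is odd. This proves the claim.

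*Choosing the arcs.* Open the ring into a line. Repeatedly cut off the shortest initial arc that contains three sites of one side, and assign it to that side. Stop when one side has two arcs. Those two contain at most four sites of the other side. Since the other side started with at least ten, it can complete its own two arcs from the remainder.

Each arc now contains three *active* sites $j_1<j_2<j_3$ of its own side.

*Counting grids.* Write $M(x)=M(0)T^x$, where $T$ is the transposition that fixes $(1,0)$. The product along an arc has the form $Q_3T^{x_{j_3}}Q_2T^{x_{j_2}}Q_1T^{x_{j_1}}Q_0$. The factors $Q_i$ depend only on inactive settings, and these are independent and uniform.

The factor $Q_1$ commutes with $T$ only if it fixes $(1,0)$. If $j_2=j_1+1$, then $Q_1=M(0)$, which does not fix it. Otherwise, given the earlier settings, at most one value of $x_{j_2-1}$ produces the output $(1,0)$. The same applies to $Q_2$, which depends on different settings. With probability at least $2^{-8}$, therefore, none of these eight factors in the four arcs commutes with $T$.

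In that event, the product along each arc equals $Q_3Q_2Q_1\,\tau_3^{x_{j_3}}\tau_2^{x_{j_2}}\tau_1^{x_{j_1}}Q_0$, for transpositions with $\tau_1\ne\tau_2$ and $\tau_2\ne\tau_3$. Whether or not $\tau_1=\tau_3$, the eight words include all six permutations. Each arc thus offers both an even and an odd triple of strings.

The eight choices of triples with odd total parity give eight disjoint grids among the $2^{11}$ allowed active settings. The failure probability is at least $2^{-8}\cdot8\cdot2^{-11}=2^{-16}$. ∎

### The Bell functional

Divide the lattice into *cells* of $20\times20$ qubits. A *plaquette* is any $2\times2$ block of cells. Cells have integer coordinates, and a plaquette has those of its lower-left cell. Distances between them are $\ell_1$ distances unless stated otherwise. In every run, qubits outside the tested rings measure $Z$, and different rings receive independent settings.

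*Short rings.* Each plaquette has 39 short rings. They are the boundaries of the full-width rectangles with horizontal sides in rows $(y,y+2)$, for $1\le y\le38$, or in rows $(1,4)$.

A short run chooses uniformly one of these shapes and one of the nine classes of plaquette coordinates modulo 3. It tests that shape in every plaquette of the class, and *flags* the plaquettes that fail. Set

$$q=2^{-16}/351,\qquad R=12/q .$$

A *chain* is a sequence of $f\ge1$ distinct flagged plaquettes $z_1,\dots,z_f$ such that $\sum_{l\le i}|z_{l+1}-z_l|\le Ri$ for all $i<f$. It *covers* every cell within distance $Rf$ of $z_1$. Let $U$ be the number of cells covered by some chain.

*Long rings.* For $0\le s\le J$, cut each row of qubits into *segments* of level $s$, of length $\ell_s=20\cdot2^s$. For $s\ge1$, join each segment in a row $y\equiv1,2\pmod4$ to the corresponding segment in row $y+2$, forming a rectangular ring.

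Sorting these rings by $y$ modulo 4 and by the parity of their horizontal position gives four families per level. Rings in one family do not touch, so a long run tests a whole family at once. Let $\langle F\rangle$ be the expected number of failures, summed over all $4J$ families. We define

$$\mathcal I_J=\frac{800}{q}\langle U\rangle+36\cdot2^{16}\langle F\rangle .\tag{7}$$

This is a linear functional of $P(\mathbf a|\mathbf x)$.

### Bound for $k$-producible behaviors

By linearity, we may fix $\lambda$. If some group has at least $N/3$ qubits, take it as one side. Otherwise, merge groups until they first total at least $N/3$. Either way, we obtain a bipartition whose smaller side has at least $\min\{N-k,N/3\}$ qubits. It remains to prove

$$\min\{|\mathcal A|,|\mathcal B|\}\le\mathcal I_J+2^{-J-1}N .$$

*Coloring.* Color each cell by its majority side, breaking ties arbitrarily. Call a plaquette *bad* if one of its short rings is split. By the lemma, a bad plaquette is flagged with probability at least $q$.

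In any other plaquette, each short ring has at most nine sites outside its majority side. These rings link all 40 rows, so the majority side is the same for all of them. Its four cells therefore share one color, and each of its rows has at most nine qubits of the other side.

Let $D$ be the set of cells $c$ for which some self-avoiding path $\Gamma$ of bad plaquettes lies entirely within distance $6|\Gamma|$ of $c$. Here $|\Gamma|$ counts plaquettes. In particular, $D$ contains every cell of a bad plaquette.

*Cells outside $D$ share one color.* Let $c,c'$ have different colors. In the grid of cells, choose a minimal set of bichromatic edges that separates them, and let it have $m\ge2$ edges. By planar duality, these edges form a simple dual cycle. Removing the outer face, if present, leaves a path $\Gamma$ of bad plaquettes with $m\le2|\Gamma|$.

One of $c,c'$ lies within $\ell_\infty$ distance $m$ of an endpoint of a separating edge. Suppose otherwise. Then the $\ell_\infty$ balls of radius $m$ about $c$ and $c'$ meet no separating edge, and each spans at least $m+1$ rows and $m+1$ columns. Some row through the first ball and some column through the second contain no separating edge. They connect $c$ to $c'$, a contradiction.

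That cell is within distance $2m+2+(|\Gamma|-1)\le6|\Gamma|$ of all of $\Gamma$, so it belongs to $D$.

*Cells in $D$ are often covered.* Take $c\in D$ with its path $\Gamma$, and let $f$ count the flags on $\Gamma$. We have $\langle f\rangle\ge q|\Gamma|$ and $f\le|\Gamma|$. Hence $f\ge q|\Gamma|/2$ with probability at least $q/2$. No independence between rings is needed.

In this event, visiting the flags in order and returning to the first gives a closed tour of length at most $2|\Gamma|\le Rf$. Subtract $R$ from each step length, and restart the tour where the partial sum is largest. All partial sums are then nonpositive, so the flags form a chain. It covers $c$, because $6|\Gamma|\le Rf$. Thus

$$|D|\le(2/q)\langle U\rangle .$$

*The remaining qubits.* Say the cells outside $D$ have color $\mathcal B$. For a segment $\sigma$, put $\mu(\sigma)=\min\{|\sigma\cap\mathcal A|,|\sigma\cap\mathcal B|\}$. This quantity is superadditive under disjoint unions. Call $\sigma$ *mixed* if $\mu(\sigma)\ge10$.

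Let $H$ count the mixed segments of levels $1,\dots,J$. Each of them lies on a split long ring, and each long ring has two segments of its level. The lemma gives $H\le2\cdot2^{16}\langle F\rangle$.

A level-zero segment in a cell outside $D$ has $|\sigma\cap\mathcal A|=\mu(\sigma)\le9$. It lies in a maximal unmixed segment, which either has level $J$ or is half of a mixed segment. There are at most $N/\ell_J+2H$ such maximal segments. By superadditivity, each accounts for at most nine of these qubits of $\mathcal A$. Therefore

$$|\mathcal A|\le400|D|+18H+9N/\ell_J\le\mathcal I_J+2^{-J-1}N .$$

This proves Eq. (4). ∎

### Value under local stochastic noise

A ring passes with certainty unless a fault lies in the backward light cone of the qubits used in Eq. (3). This cone stays within five lattice steps of the ring. A ball of that radius has 61 sites, and each qubit takes part in six locations. A ring of length $n$ therefore depends on at most $366n$ locations.

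Each level has $N/(2\ell_s)$ long rings, of length at most $3\ell_s$. Hence $\langle F\rangle\le549JpN$.

Short rings have length at most 84, and those tested together have disjoint cones. A union bound shows that any $f$ given plaquettes are all flagged with probability at most $\varepsilon^f$, where $\varepsilon=366\cdot84\,p$.

The number of sequences of $f-1$ steps in $\mathbb Z^2$ with total length at most $R(f-1)$ is at most

$$\Big(e\sum_{d\in\mathbb Z^2}e^{-|d|/R}\Big)^{f-1}\le\big[e(2R+1)^2\big]^{f-1}\le(25R^2)^{f-1}.$$

A chain of $f$ flags that covers a given cell has at most $9R^2f^2$ starting points. If $25R^2\varepsilon\le1/2$, that cell is covered with probability at most

$$\sum_{f\ge1}9R^2f^2(25R^2)^{f-1}\varepsilon^f\le108R^2\varepsilon .$$

There are $N/400$ cells, so Eq. (7) gives

$$\mathcal I_J\le\left(1.2\times10^{31}+1.3\times10^9J\right)pN .$$

This proves Eq. (5). For $p\le10^{-33}$ and $J=\lceil\log_2(1/p)\rceil$, the condition on $\varepsilon$ holds and $\mathcal I_J+2^{-J-1}N<0.02N$. Equation (4) then gives $k\ge N-\mathcal I_J-pN/2$. ∎

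The same count bounds the expected number of chains by $O(N)$. Every prefix of a chain is a chain, so depth-first search evaluates $U$ on these data in expected polynomial time.

### Finite statistics

In each run, choose uniformly among the short run and the $4J$ long runs. Score the run by $4J+1$ times its contribution to Eq. (7). The score has mean $\mathcal I_J$ and lies in $[0,\,2(4J+1)N/q]$.

By the Azuma-Hoeffding inequality [27], the average of $\nu$ scores deviates in a given direction from the average of their conditional means by more than $(4J+1)pN$ with probability at most $e^{-\nu q^2p^2/2}$. This remains true for models that adapt to earlier runs. Taking $\nu=\lceil2(qp)^{-2}\ln(1/\eta)\rceil$ completes the proof of the theorem. ∎

## References

1. J. S. Bell, Physics **1**, 195 (1964).
2. N. Brunner *et al.*, Rev. Mod. Phys. **86**, 419 (2014).
3. G. Svetlichny, Phys. Rev. D **35**, 3066 (1987).
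4. J.-D. Bancal, C. Branciard, N. Gisin and S. Pironio, Phys. Rev. Lett. **103**, 090503 (2009).
5. F. Baccari *et al.*, Phys. Rev. A **100**, 022121 (2019).
6. K. Wang *et al.*, *Probing many-body Bell correlation depth with superconducting qubits*, arXiv:2406.17841.
7. J. Cai *et al.*, *Generalized Mermin inequalities for benchmarking large-scale GHZ states*, arXiv:2607.23574.
8. M. L. Almeida, D. Cavalcanti, V. Scarani and A. Acín, Phys. Rev. A **81**, 052111 (2010).
9. O. Makuta, F. Baccari and R. Augusiak, *Genuine multipartite nonlocality detection in graph states*, arXiv:2610.13609.
10. P. Contreras-Tejada, C. Palazuelos and J. I. de Vicente, arXiv:2106.04634.
11. R. Raussendorf, S. Bravyi and J. Harrington, Phys. Rev. A **71**, 062313 (2005).
12. D. Harley and R. König, arXiv:2604.05870.
13. H. J. Briegel and R. Raussendorf, Phys. Rev. Lett. **86**, 910 (2001).
14. D. Gottesman, arXiv:1310.2984.
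15. J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).
16. R. Chaves, A. Acín, L. Aolita and D. Cavalcanti, arXiv:1311.4678.
17. F. J. Curchod, M. L. Almeida and A. Acín, New J. Phys. **21**, 023016 (2019).
18. I. Stachura, O. Makuta and R. Augusiak, arXiv:2406.14078.
19. M. F. Mor-Ruiz and W. Dür, arXiv:2305.03759.
20. J. Barrett, C. M. Caves, B. Eastin, M. B. Elliott and S. Pironio, Phys. Rev. A **75**, 012103 (2007).
21. S. Bravyi, D. Gosset and R. König, Science **362**, 308 (2018).
22. L. Caha, X. Coiteux-Roy and R. König, arXiv:2209.14158 and arXiv:2312.09209.
23. N. D. Mermin, Phys. Rev. Lett. **65**, 3373 (1990); A. Peres, Phys. Lett. A **151**, 107 (1990).
24. A. Cabello and P. Moreno, Phys. Rev. Lett. **99**, 220402 (2007).
25. R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936).
26. X. Coiteux-Roy, O. Makuta, F. Curran, R. Augusiak and M.-O. Renou, arXiv:2404.15861.
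27. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).
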